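\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

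\begin{document}

\title[Minimal log discrepancies and Cartier indices]
{Minimal log discrepancies and Cartier indices in regularity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study klt singularities of regularity at most one, in any dimension and with hyperstandard coefficients.
We show that, away from zero, the minimal log discrepancy equals $\alpha+\beta/r$, where $r$ is the Cartier index and $\alpha,\beta$ belong to a finite set of positive rational numbers.
Hence, the ascending chain condition holds on the whole range, and the minimal log discrepancy bounds the index.
This extends a theorem of Moraga, which gives the ascending chain condition near zero for $\qq$-factorial singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Shokurov conjectured that minimal log discrepancies in a fixed dimension satisfy the ascending chain condition.
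He showed that this, together with lower semicontinuity, would terminate every sequence of flips~\cite{Sho04}.
Proofs of the semicontinuity have appeared in the recent preprints~\cite{Lan26,Liu26}, but the ascending chain condition is open.
It is known for surfaces~\cite{Ale93}, toric singularities~\cite{Bor97,Amb06}, and exceptional singularities~\cite{Mor18,HLS19}.
See~\cite{HLQ24,CL26} for recent results under boundedness assumptions.
Another conjecture of Shokurov predicts that the minimal log discrepancy bounds the Cartier index of the canonical divisor.
It fails without the klt assumption~\cite{NS26}.

One way to sort klt singularities is by their regularity, the maximal dimension of the dual complex of a complement.
Regularity zero is the exceptional case.
For $n$-dimensional $\qq$-factorial singularities of regularity one, Moraga proved that the minimal log discrepancies lying in an interval $(0,1/N)$ satisfy the ascending chain condition~\cite[Theorem 3]{Mor21}.
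Here, $N$ is the index of a bounded complement.
The interval is essential to his argument: a divisor with log discrepancy below $1/N$ is a log canonical place of the complement, so it can be seen on the dual complex.
A divisor computing a larger minimal log discrepancy need not appear there.

In this article, we remove both the interval and the $\qq$-factoriality.
For a positive integer $I$, set
\[
\Phi_I:=\left\{1-\frac{j}{Ik} \;\middle|\; j,k\in\zz_{\geq 1},\ j\leq I\right\}.
\]
This set contains the standard coefficients, and every finite subset of $\qq\cap[0,1)$ lies in some $\Phi_I$.
Let $\mathcal{R}(n,I)$ be the class of complex $n$-dimensional klt singularities $(X,\Delta;x)$ of regularity at most one with coefficients in $\Phi_I$.

Our first theorem concerns the cyclic cover $(\tilde X,\tilde\Delta;\tilde x)$ that trivializes $I(K_X+\Delta)$.
Its Galois group $G$ acts on the trivializing form by a faithful character $\chi$ (see Definition~\ref{def:cover}).
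If $G$ is large, then the cover has local volume bounded below, and $G$ is close to a one-parameter group with bounded weights.

\begin{introthm}\label{thm:cover}
Let $n$ and $I$ be positive integers and let $\epsilon>0$.
There is a constant $C:=C(n,I,\epsilon)$ with the following property.
If $(X,\Delta;x)\in\mathcal{R}(n,I)$ has $\mld(X,\Delta;x)\geq\epsilon$ and $|G|>C$, then:
\begin{enumerate}
\item the local volume of $(\tilde X,\tilde\Delta;\tilde x)$ is at least $1/C$, and
\item every character $\chi'$ of $G$ on $\mm_{\tilde x}/\mm_{\tilde x}^2$ satisfies $(\chi')^p=\chi^{p'}$ for some integers with $1\leq p\leq C$ and $|p'|\leq C$.
\end{enumerate}
\end{introthm}

The $A_k$ singularities show that (1) can fail when $G$ is small.
Our main theorem is a formula of the same shape as the value $1+1/r$ for terminal threefold points of index $r>1$.
We write $\ind(X,\Delta;x)$ for the Cartier index of $K_X+\Delta$ at $x$.

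\begin{introthm}\label{thm:formula}
Let $n$ and $I$ be positive integers and let $\epsilon>0$.
There is a finite set $\mathcal{F}:=\mathcal{F}(n,I,\epsilon)$ of positive rational numbers with the following property.
If $(X,\Delta;x)\in\mathcal{R}(n,I)$ has $\mld(X,\Delta;x)\geq\epsilon$, then
\[
\mld(X,\Delta;x)=\alpha+\frac{\beta}{\ind(X,\Delta;x)}
\qquad\text{for some }\alpha,\beta\in\mathcal{F}.
\]
\end{introthm}

Both conjectures of Shokurov follow for this class.
Let $\mathcal{M}(n,I)$ be the set of minimal log discrepancies of the members of $\mathcal{R}(n,I)$.

\begin{introcor}\label{cor:acc}
The set $\mathcal{M}(n,I)$ satisfies the ascending chain condition.
In particular, so does the set of all minimal log discrepancies of $n$-dimensional klt singularities $(X;x)$ of regularity one.
\end{introcor}

\begin{introcor}\label{cor:index}
For each $a>0$, the members of $\mathcal{R}(n,I)$ with minimal log discrepancy $a$ have bounded Cartier index.
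\end{introcor}

We also extend~\cite[Corollary 2]{Mor21} to the whole range.
A relation between regularity and accumulation points was predicted in~\cite[\S 8.3]{HLS19}.

\begin{introcor}\label{cor:accum}
The accumulation points of $\mathcal{M}(n,I)$ are rational, and for each $\epsilon>0$ only finitely many of them exceed $\epsilon$.
\end{introcor}

The proof of Theorem~\ref{thm:cover} starts from Moraga's description of the dual complex and from his curves on its vertices~\cite{Mor21}.
To prove Theorem~\ref{thm:formula}, we represent a minimizing divisor by a twisted arc on $\tilde X$, as in~\cite{DL02,NS22}.
We then move the arc along the one-parameter group that approximates $G$.
This imitates the use of closed subgroups of a torus in the toric case~\cite{Bor97,Amb06}.
The difficulty is that the one-parameter group does not preserve $\tilde X$.
We control the error by the boundedness theorem of Xu and Zhuang~\cite{XZ24} and by Artin approximation.

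Two of our inputs come from preprints of 2026, and we state them in Subsection~\ref{subsec:inputs}.
One is the Birkar--Shokurov conjecture on Cartier divisors~\cite{OAI26}.
The other is lower semicontinuity, through the bound $\mld\leq n$ and precise inversion of adjunction~\cite{GNS26}.
The latter is needed only to show that $\beta$ is positive.

We do not obtain the full conjecture.
In higher regularity, Theorem~\ref{thm:cover} fails, as the products of $A_k$ with $\frac1r(1,-2)$ show.
We also do not treat coefficient sets with an accumulation point below $1$.
Near zero, such sets are allowed in~\cite[\S 4]{Mor21}.

\section{Preliminaries}

This section collects the results that we quote, and proves some lemmas on dual complexes and arcs.
The ground field is $\cc$, divisors have rational coefficients, and germs are shrunk without comment.
We follow the terminology of~\cite{KM98,Kol13}.
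Our statements are clear for curves, so we assume $n\geq 2$.

\subsection{Singularities and complements}

We write $A_{X,\Delta}(E)$ for the log discrepancy of a prime divisor $E$ over $X$.
Its minimum over the divisors with center the closed point $x$ is $\mld(X,\Delta;x)$.

\begin{definition}
A \emph{complement} of $(X,\Delta;x)$ is a divisor $B\geq\Delta$ such that $(X,B)$ is lc near $x$.
It is an \emph{$N$-complement} if $N(K_X+B)\sim 0$, and it is \emph{centered} if $\{x\}$ is an lc center.
The \emph{regularity} of $(X,\Delta;x)$ is the largest dimension of the dual complex of $\lfloor B_Y\rfloor$, where $(Y,B_Y)$ runs over the dlt modifications of the germs $(X,B;x)$ of complements.
\end{definition}

\begin{lemma}\label{lem:comp}
There is $N:=N(n,I)$ with the following property.
Let $(X,\Delta;x)$ be klt of dimension $n$.
Let $\Theta\leq B_0$ be complements, where $\Theta$ has coefficients in $\Phi_I\cup\{1\}$.
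Then any finitely many lc places of $(X,B_0)$ are lc places of one $N$-complement $B\geq\Theta$.
\end{lemma}

\begin{proof}
Take a $\qq$-factorial dlt modification $(Y,B_{0,Y})$ of $(X,B_0)$ containing these places.
It is of Fano type over $X$.
Let $\Theta_Y$ be the maximum of $\lfloor B_{0,Y}\rfloor$ and the strict transform of $\Theta$.
Run a $-(K_Y+\Theta_Y)$-MMP over $X$~\cite{BCHM10}.
The resulting pair is lc because $\Theta_Y\leq B_{0,Y}$.
By~\cite[Theorem 1.8]{Bir19}, it has a monotone $N$-complement over $x$.
Pull this complement back to $Y$ and push it forward to $X$.
\end{proof}

\begin{remark}\label{rem:codim2}
Let $(Y,B)$ be lc with $N(K_Y+B)$ Cartier, and let $E$ be a component of $\lfloor B\rfloor$.
Let $Q$ be a prime divisor of the normalization $E^\nu$ whose coefficient in the different is less than $1$.
Along $Q$, the variety $Y$ has a cyclic quotient singularity of some order $m$, and the coefficient is at least $1-1/m$~\cite[\S 3.3]{Kol13}.
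Hence $m\leq N$.
So $N!$ times any Weil divisor of $Y$ is Cartier at the generic point of $Q$.
\end{remark}

\begin{definition}\label{def:cover}
Let $(X,\Delta;x)$ be klt with coefficients in $\Phi_I$, and let $\omega$ be a rational top form.
Let $r\geq1$ be minimal such that $rI(\dv\omega+\Delta)=\dv\varphi$ for a rational function $\varphi$.
Thus $\ind(X,\Delta;x)/r$ is a divisor of $I$.
The \emph{cyclic cover} $\tilde X$ is the normalization of $X$ in $\cc(X)(\varphi^{1/r})$.
It has one point $\tilde x$ over $x$, and its Galois group $G$ is cyclic of order $r$.
Let $K_{\tilde X}+\tilde\Delta$ be the pull-back of $K_X+\Delta$.
Over a component with coefficient $1-j/(Ik)$ the ramification index divides $k$, so $\tilde\Delta\geq0$.
The form $\sigma:=\omega^{\otimes I}/\varphi^{1/r}$ has divisor $-I\tilde\Delta$, and $G$ acts on it by a faithful character $\chi$.
\end{definition}

\subsection{Thresholds and adjunction}\label{subsec:inputs}

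We now state the two recent results mentioned in the introduction.

\begin{theorem}[{\cite[Theorem 1]{OAI26}}]\label{thm:BS}
Given $d$ and $\epsilon>0$, there is $\delta>0$ with the following property.
Let $(Y,\Gamma)$ be $\epsilon$-lc of dimension $d$, and let $f\colon Y\to Z$ be a contraction with $\dim Z>0$.
Assume that $Y$ is of Fano type over $Z$ and that $-(K_Y+\Gamma)$ is nef over $Z$.
Then for each closed point $z\in Z$ there is a nonzero $t\in\mm_z$ such that $(Y,\Gamma+\delta f^*\dv t)$ is lc over a neighborhood of $z$.
\end{theorem}

\begin{theorem}\label{thm:PIA}
Let $y$ be a closed point of a pair $(Y,\Gamma)$ with $\dim Y\geq 2$.
\begin{enumerate}
\item We have $\mld(Y,\Gamma;y)\leq\dim Y$.
\item If $(Y,\Gamma)$ is plt, $y\in S:=\lfloor\Gamma\rfloor$, and $\Gamma_S$ is the different, then $\mld(Y,\Gamma;y)=\mld(S,\Gamma_S;y)$.
\end{enumerate}
\end{theorem}

Both parts follow from lower semicontinuity, for which see~\cite[Theorem 1.1]{Liu26} and~\cite[Theorem 1.1]{Lan26}.
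For (1), compare with a general point.
For (2), apply~\cite[Theorem 1.2]{GNS26}.

\subsection{Regularity one}

The first two lemmas of this subsection are variants of results in~\cite{Mor21}.
We prove them in the form that we need.

\begin{lemma}\label{lem:curves}
Let $(E,B_E)$ be a projective plt pair with $N(K_E+B_E)\sim0$ and $\lfloor B_E\rfloor\neq0$.
There is a curve $C$ in the smooth locus of $E$, not contained in $\supp B_E$ and avoiding any given subset of codimension two, such that:
\begin{enumerate}
\item $B_E\cdot C$ is bounded in terms of $\dim E$ and $N$, and
\item if $\lfloor B_E\rfloor$ is reducible, then it has two components, $C$ has degree one on each of them, and $C$ meets no other component of $B_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a small $\qq$-factorialization and run an MMP for $K_E+\{B_E\}\equiv-\lfloor B_E\rfloor$.
It ends with a Mori fiber space.
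The components of $\lfloor B_E\rfloor$ are disjoint, so the first step contracts none of them.
The step is crepant for $B_E$, so the next pair is again plt, and we can repeat the argument.
Hence, the general fiber is a $\frac1N$-lc Fano variety.
It lies in a bounded family by~\cite[Theorem 1.1]{Bir21}.
Let $C$ be a general complete intersection curve of bounded degree in this fiber.
The map back to $E$ is an isomorphism near $C$, and (1) follows.

Some component of $\lfloor B_E\rfloor$ is ample over the base.
Any other component is disjoint from it, so it is finite over the base.
If there is such a component, then it is horizontal, $C$ is the whole fiber, and $B_E\cdot C=2$.
This gives (2).
\end{proof}

\begin{lemma}\label{lem:graph}
Let $(X,\Delta;x)$ be klt of regularity at most one, and let $B$ be a centered complement.
After replacing $X$ with an \'etale neighborhood of $x$, there is a $\qq$-factorial dlt modification $(Y,B_Y)$ whose dual complex is a connected graph such that:
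\begin{enumerate}
\item the stratum of each edge maps to $x$,
\item a vertex with center different from $x$ lies on exactly one edge, and
\item a vertex with center $x$ lies on at most two edges.
\end{enumerate}
We may assume that $Y$ contains the divisors lying over finitely many given lc places.
\end{lemma}

\begin{proof}
Start with a dlt modification containing the given places.
Choose the \'etale neighborhood so that every stratum has connected fiber over $x$, and take a small $\qq$-factorialization.
No three components of $\lfloor B_Y\rfloor$ meet, so adjunction gives a plt pair $(E,B_E)$ on each component.
The graph is connected by the connectedness theorem.
Some stratum maps to $x$, and all minimal strata have the same image~\cite[Theorem 4.40]{Kol13}.
This proves (1), and shows that a vertex $E$ as in (2) lies on some edge.
If $E$ were on two edges, then $(E,B_E)$ would be birational to a $\pp^1$-link over its image~\cite[Proposition 4.37]{Kol13}.
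The two strata would dominate that image, contrary to (1).
Part (3) follows from Lemma~\ref{lem:curves}.
\end{proof}

For a $\qq$-Cartier divisor $T$ on $X$, put $\rho_T(E):=\ord_E(T)/A_{X,\Delta}(E)$.

\begin{lemma}\label{lem:linear}
In the setting of Lemma~\ref{lem:graph}, let $T$ be an effective $\qq$-Cartier divisor through $x$ with $\supp T\subset\supp B$.
Suppose that $\rho_T$ takes the same value $\rho$ at two distinct lc places of $(X,B)$.
Then $\rho_T=\rho>0$ at all lc places of $(X,B)$, and $(X,\Delta+\rho^{-1}T)$ is lc.
\end{lemma}

\begin{proof}
Take $\mu\colon Y\to X$ as in Lemma~\ref{lem:graph}, containing the two places and any third one.
Let $E$ be a vertex on two edges, with neighbors $E'$ and $E''$.
Let $C\subset E$ be the curve of Lemma~\ref{lem:curves}.
It misses $\{B_Y\}$, so $\mu^*T\cdot C=0$ reads
\[
(-E\cdot C)\ord_E T=\ord_{E'}T+\ord_{E''}T.
\]
The same holds for $B-\Delta$, whose order at an lc place is $A_{X,\Delta}$.
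Dividing, we see that $\rho_T(E)$ is an average of $\rho_T(E')$ and $\rho_T(E'')$ with positive weights.
So $\rho_T$ is constant if the graph is a cycle, and it is constant or strictly monotone if the graph is a path.
Hence it is constant, and it is positive because $x\in\supp T$ is an lc center.

Put $B_\lambda:=(1-\lambda)B+\lambda(\Delta+\rho^{-1}T)$.
The lc places of $B$ have log discrepancy zero for every $B_\lambda$.
Suppose that $B_1$ is not lc, and let $\lambda\in[0,1)$ be maximal such that $B_\lambda$ is lc.
Then $B_\lambda$ has an lc place $E$ with $A_{X,B_1}(E)<0$, that is, $\rho_T(E)>\rho$.
This contradicts the first paragraph applied to $B_\lambda$.
\end{proof}

\subsection{Local volumes}

The local volume $\nvol(W,\Gamma;w)$ of an $n$-dimensional klt singularity is the minimum of $\nvol(v)=A_{W,\Gamma}(v)^n\operatorname{vol}(v)$ over the valuations centered at $w$.
It is lower semicontinuous in families~\cite{BL21}.
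A Koll\'ar component $S$ is the exceptional divisor of a plt blow-up of $w$.
It degenerates $(W,\Gamma)$ to a klt cone $(W_0,\Gamma_0)$ with coordinate ring
\[
\gr_S\oo_W=\bigoplus_{k\geq0}H^0(S,\lfloor -kS|_S\rfloor),
\]
see~\cite{LX20}.
We grade this ring by $\ord_S/A_{W,\Gamma}(S)$.

\begin{theorem}[{\cite{LX18,XZ21,XZ25,XZ24}}]\label{thm:volume}
Let a finite group $G$ act on a klt singularity $(W,\Gamma;w)$ of dimension $n$.
There is a $G$-invariant Koll\'ar component $S$ with
\[
\nvol(S)\leq2\,\nvol(W,\Gamma;w),
\]
whose cone has the same local volume as $(W,\Gamma;w)$, and which has the following property.
If $I\Gamma$ is integral and $\nvol(W,\Gamma;w)\geq\nu$, then $(W_0,\Gamma_0)$ lies in a bounded family of affine pairs with a good torus action, and the degrees of the generators of $\gr_S\oo_W$ are bounded above and away from zero.
The bounds depend only on $n$, $I$, and $\nu$.
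\end{theorem}

Indeed, the minimizer is unique and quasi-monomial, and it degenerates the singularity to a K-semistable log Fano cone of the same volume.
We take for $S$ a close rational approximation with the same graded ring.
The last assertion is the boundedness of these cones~\cite[Theorem 1.1]{XZ24}.
It also bounds the Hilbert function of $\gr_S\oo_W$, as well as the ranks and degrees in its minimal free resolution.

\subsection{Arcs}

Let $(W,\Gamma)$ be an lc pair of dimension $n$, and let $\sigma$ be a rational $I$-canonical form with divisor $-I\Gamma$.
By an \emph{arc}, we mean a morphism $\gamma\colon\Spec L[[z^{1/q}]]\to W$ such that $L/\cc$ is finitely generated of transcendence degree $n$ and some regular $n$-form has nonzero pull-back.
Here, pull-backs are taken with $dz=0$, so they lie in $\Omega^n_{L}((z^{1/q}))$.
Arcs are dominant.
We set
\[
a(\gamma):=\tfrac1I\ord_z\gamma^*\sigma.
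\]
Suppose that $W$ is embedded with coordinates $x_1,\dots,x_M$, and let $\theta\in\qq^M$.
We say that $\gamma$ is \emph{twisted} by the diagonal matrix $e(\theta):=\exp(2\pi\sqrt{-1}\,\theta)$ if $\gamma_j\in z^{\theta_j}L((z))$ for all $j$.

\begin{lemma}\label{lem:arcs}
Let a finite group $G$ act diagonally on $(W,\Gamma)$, with crepant quotient $(X,\Delta)$.
\begin{enumerate}
\item For an ideal $\mathfrak b$ and an arc $\gamma$, we have $a(\gamma)\geq\lct(W,\Gamma;\mathfrak b)\ord_z\mathfrak b(\gamma)$.
\item If $w$ is a fixed point with image $x$, then $\mld(X,\Delta;x)$ is the minimum of $a(\gamma)$ over the arcs centered at $w$ and twisted by elements of $G$.
\item Let $Z$ be a subvariety of the fixed locus.
Suppose that the minimum in \textup{(2)} is at most $b+\dim Z$ for general $w\in Z$.
Then some arc centered at the generic point of $Z$ and twisted by an element of $G$ has $a(\gamma)\leq b$.
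\end{enumerate}
\end{lemma}

\begin{proof}
Lift an arc to a log resolution with boundary components $E_j$.
Logarithmic forms pull back with nonnegative order, so $a(\gamma)\geq\sum_jA(E_j)\ord_z\gamma^*E_j$.
This proves (1).
An arc twisted by an element of $G$ descends to an arc $\Spec L[[z]]\to X$, so the same inequality on $X$ gives $a(\gamma)\geq\mld(X,\Delta;x)$.

Conversely, let $E$ be a divisor over $X$, with complete local ring $\cc(E)[[u]]$.
Setting $u=\lambda z$ for an indeterminate $\lambda$ gives an arc with $a=A_{X,\Delta}(E)$.
After a finite extension of the coefficient field, it lifts to a twisted arc on $W$.
This proves (2).
Together with~\cite[Proposition 2.1]{Amb99}, it also proves (3); if $Z=W$, take the constant arc at the generic point.
\end{proof}

\subsection{Approximation of klt singularities}

We need to approximate a klt germ together with its form $\sigma$.
For this purpose, we encode both by polynomial equations.

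Let $\oo$ be the ring of algebraic power series in $x_1,\dots,x_M$, let $\mm$ be its maximal ideal, and put $c=M-n$.
A \emph{system} $\mathbf P$ consists of maps of finite free $\oo$-modules with chosen bases
\[
F_c\xrightarrow{\phi_c}\cdots\xrightarrow{\phi_2}F_1\xrightarrow{\phi_1}\oo,
\qquad \psi\colon(F_c^*)^{\otimes I}\to\oo,
\]
and maps $\psi_1,\dots,\psi_I$ with values in $F_1$, such that
\begin{equation}\label{eq:system}
\phi_k\phi_{k+1}=0,\qquad
\psi\circ(1\otimes\dots\otimes\phi_c^*\otimes\dots\otimes1)=\phi_1\psi_k.
\end{equation}
In the second equation, $\phi_c^*$ is in the $k$-th position.
These are polynomial equations with constant coefficients in the matrix entries.

Suppose that $F_\bullet$ resolves a normal germ $(W;0)$ of dimension $n$.
Then $\omega_W$ is the cokernel of $\phi_c^*$, and $\psi$ induces a map $\omega_W^{\otimes I}\to\oo_W$.
If this map is nonzero, it is division by a form $\sigma$ with $\dv\sigma=-I\Gamma$ and $\Gamma\geq0$.
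We then say that $\mathbf P$ \emph{presents} $(W,\Gamma)$.
Since klt singularities are Cohen--Macaulay, every klt germ with $I(K_W+\Gamma)\sim0$ has a presentation.

For a set $J$ of $n$ indices, put $g_J:=dx_J^{\otimes I}/\sigma$.
The class of $dx_J$ in $\omega_W$ is $\pm\frac1{c!}dx_J\wedge d\phi_1\cdots d\phi_c$~\cite{ALJ89}.
Hence, $g_J$ is represented by a universal polynomial in the entries of $\mathbf P$ and their first derivatives.
For an arc $\gamma$ and any $J$ with $g_J\neq0$ on $W$, we have
\begin{equation}\label{eq:a}
a(\gamma)=\ord_z\gamma^*dx_J-\tfrac1I\ord_z g_J(\gamma).
\end{equation}
A \emph{$J$-minor} is a $c\times c$ minor of the matrix $(\partial\phi_1/\partial x_j)_{j\notin J}$.

\begin{remark}\label{rem:family}
Consider a system in the variables $(x,\tau)$ whose restriction to $\tau=0$ presents a klt germ $(W,\Gamma)$.
By Nakayama's lemma, its complex resolves a flat deformation $\mathcal W$ of $W$, and $\mathcal W$ is normal.
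So the system presents a pair $(\mathcal W,\Gamma_{\mathcal W})$, and the different of $\Gamma_{\mathcal W}$ on $W$ is $\Gamma$.
By inversion of adjunction, $(\mathcal W,\Gamma_{\mathcal W}+W)$ is plt.
\end{remark}

\begin{lemma}\label{lem:stable}
There are constants $C$ and $s$, depending only on $n$, $I$, and $\nu>0$, with the following property.
Let $\mathbf P$ present a klt germ $(W,\Gamma)$ of local volume at least $\nu$.
\begin{enumerate}
\item For each arc $\gamma$ centered at $0$, there is $J$ such that $g_J$ and some $J$-minor have order at most $Ca(\gamma)$ along $\gamma$.
\item Every system $\mathbf P'\equiv\mathbf P \bmod\mm^s$ presents a klt germ of local volume at least $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the degeneration of Theorem~\ref{thm:volume}.
On the cone, the Jacobian ideal and the ideal $(g_J)_J$ have thresholds bounded away from zero, since the cone varies in a bounded family.
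Both ideals are intrinsic and compatible with the degeneration, so the same bounds hold on $W$.
Choose $J$ such that $\gamma^*dx_J$ has least order.
Then $g_J$ and some $J$-minor compute the orders of the two ideals along $\gamma$.
So (1) follows from Lemma~\ref{lem:arcs}.

Embed $W$ by lifts of the generators of $\gr_S\oo_W$, and lift the minimal graded resolution of the cone.
The form $\sigma$ extends to the degeneration.
We get a presentation in which the entries of the $\phi_k$ and of $\psi$ have prescribed bounded degrees, in the following sense: no monomial of lower degree occurs, and the parts of the prescribed degree form a homogeneous presentation of the cone.
We call such a presentation \emph{adapted}.
If $\mathbf P$ is adapted and $s$ is large, then $\mathbf P'$ has the same initial parts.
Rescaling the coordinates gives a family with the cone as special fiber and with $\mathbf P'$ as general fiber.
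Now (2) follows from Remark~\ref{rem:family} and the semicontinuity of the volume.

An arbitrary $\mathbf P$ can be made adapted by the following operations: adding a variable $y$ with an equation $y=f(x)$, changing coordinates or bases, adding trivial summands, multiplying $\psi$ by a unit, and changing $\psi$ by multiples of $\phi_1$.
Redundant coordinates are made to vanish on $W$ and get degree one, and trivial summands get degree zero.
Each operation can be applied to $\mathbf P'$ at the same time.
It preserves both the congruence and the assertion to be proved.
\end{proof}

The next lemma is a form of the lifting lemma of Denef and Loeser~\cite{DL99}.

\begin{lemma}\label{lem:hensel}
Let $\mathbf P$ present $W$, and let $\gamma\in L[[z^{1/q}]]^M$ have entries of positive order.
Suppose that some $J$-minor has order at most $b$ along $\gamma$, and that $\phi_1(\gamma)$ has order greater than $2b$.
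Then there is a unique $\gamma'\in W(L[[z^{1/q}]])$ with $\gamma'_j=\gamma_j$ for $j\in J$ and $\ord_z(\gamma'-\gamma)>b$.
If $\gamma$ is twisted by an automorphism of $W$, then so is $\gamma'$.
\end{lemma}

\begin{proof}
Let $\mathfrak i$ be the ideal of $W$.
Let $\mathfrak i'$ be generated by $c$ general linear combinations of the entries of $\phi_1$.
They form a regular sequence, and their $J$-minor $D$ has order at most $b$ along $\gamma$.
Hensel's lemma gives a unique $\gamma'$ of the required form on $V(\mathfrak i')$.

By linkage, $\omega_W$ is $(\mathfrak i':\mathfrak i)\oo_W$ times the generator $dx_J/D$ of the dualizing sheaf of $V(\mathfrak i')$.
Since $dx_J\in\omega_W$, we have $D=D_1+D_2$ with $D_1\in(\mathfrak i':\mathfrak i)$ and $D_2\in\mathfrak i$.
The order of $D_2(\gamma')$ exceeds $b$, so $D_1(\gamma')\neq0$.
Hence $\mathfrak i(\gamma')=0$.
The last assertion follows from uniqueness.
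\end{proof}

Combining Lemmas~\ref{lem:stable} and~\ref{lem:hensel} with~\eqref{eq:a}, we obtain the following.

\begin{corollary}\label{cor:transfer}
Given $n$, $I$, and $\nu,b,\lambda>0$, there is $s$ with the following property.
Let $\mathbf P\equiv\mathbf P'\bmod\mm^s$ present klt germs $W$ and $W'$ of local volume at least $\nu$.
Let $\gamma$ be an arc on $W$ with $a(\gamma)\leq b$, whose coordinates have order at least $\lambda$, and which is twisted by an automorphism of both germs.
Then there is an arc $\gamma'$ on $W'$ with the same center and twist, and with $a(\gamma')=a(\gamma)$.
\end{corollary}

\begin{lemma}\label{lem:artin}
Let a closed subgroup $H$ of the diagonal torus act on $\cc[x]$, and let $A^h$ be the henselization of $A:=\cc[x]^H$ at the origin.
Fix ranks, and fix characters of $H$ for the entries so that~\eqref{eq:system} is homogeneous.
For each $s$, there is $s'$ with the following property.
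Every formal solution modulo $\mm^{s'}$ with these characters is congruent modulo $\mm^s$ to an exact solution in $\cc[x]\otimes_AA^h$ with the same characters.
\end{lemma}

\begin{proof}
Each weight space of $\cc[x]$ is a finite $A$-module, on which the $\mm$-adic and $\mm_A$-adic topologies agree.
Choosing generators and relations turns~\eqref{eq:system} into polynomial equations over $A$.
Now apply strong approximation~\cite[Theorem 6.1]{Art69}.
\end{proof}

\section{Cyclic covers of singularities of regularity one}

The goal of this section is Theorem~\ref{thm:cover}.
We first need a function with threshold bounded below.
Theorem~\ref{thm:BS} does not apply directly, because we only control the divisors with center $x$.

\begin{lemma}\label{lem:function}
There is $\delta:=\delta(n,I,\epsilon)>0$ such that $\lct(X,\Delta;\mm_x)\geq\delta$ for every $(X,\Delta;x)\in\mathcal R(n,I)$ with $\mld(X,\Delta;x)\geq\epsilon$.
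\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comp}, there is a centered $N$-complement $B$.
Let $\eta_0<\min\{\epsilon,1/N\}$ be a positive constant, to be chosen below.
If $(X,\Delta)$ is $\eta_0$-lc, we apply Theorem~\ref{thm:BS} to the identity of $X$.
Otherwise, some divisor $D$ has $\eta:=A_{X,\Delta}(D)<\eta_0$.
It is an lc place of $B$, and its center strictly contains $x$.
Pass to the \'etale neighborhood of Lemma~\ref{lem:graph}.
The graph is a path with end-point $D$.
Let $F$ be the other end-point.

By~\cite{BCHM10}, there is a $\qq$-factorial model $\pi\colon Y\to X$ that contains $D$, has no other exceptional divisor, and on which $-D$ is $\pi$-nef.
The negativity lemma gives $\pi^{-1}(x)\subset D$.
Write
\[
K_Y+D+\Delta_Y=\pi^*(K_X+\Delta)+\eta D,
\]
and let $\Delta_D\leq B_D$ be the differents on $D^\nu$ of this pair and of the pull-back of $(X,B)$.

Let $Y'\to Y$ be the extremal extraction of $F$, or the identity if $F$ is a divisor on $Y$.
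The pull-back of $D$ is $D'+bF$, with $b\geq0$.
The divisors $D'$ and $F$ meet.
Indeed, if $b=0$, then $D'$ contains the fiber over $x$, and if $b>0$, then $D'$ is ample over $Y$.
A component $V$ of $D'\cap F$ gives an lc place of the differents of $B$ on both $D^\nu$ and $F^\nu$.
Since $D$ and $F$ are end-points, it is the only one on each, and it maps to $x$.
Transversally to $V$, the pair is a cyclic quotient $\frac1k(1,j)$ with its two axes, where $1\leq j\leq k$.

We claim that $b\leq b_0$ for some $b_0=b_0(n,N)$.
Assume that $b>0$, and apply Lemma~\ref{lem:curves} to a general connected fiber of $F^\nu\to Y$.
The restriction of $D'$ to $F^\nu$ is $\frac1kV$.
So we get a curve $C$ with $kD'\cdot C$ bounded.
By Remark~\ref{rem:codim2}, we may assume that $kN!F$ is Cartier along $C$.
Then $-F\cdot C\geq1/(kN!)$, and $b=(D'\cdot C)/(-F\cdot C)$ is bounded.

Let $F'$ be the toric divisor over $V$ along which $F$ and $D'$ have orders $1/k$ and $j/k$.
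Its center on $X$ is $x$, so
\[
\epsilon\leq A_{X,\Delta}(F')
=\frac{A_{Y,D+\Delta_Y}(F)+\eta b}{k}+\frac{\eta j}{k}
\leq A_{D^\nu,\Delta_D}(V)+\eta(b_0+1).
\]
Choose $\eta_0\leq\epsilon/(2b_0+2)$.
Then $A_{D^\nu,\Delta_D}(V)\geq\epsilon/2$.
Every other divisor over $D^\nu$ has log discrepancy at least $1/N$, even for $B_D$.
Hence, $(D^\nu,\Delta_D)$ is $\min\{\epsilon/2,1/N\}$-lc, and $D$ is normal.

By Kawamata--Viehweg vanishing, $R^1\pi_*\oo_Y(-D)=0$.
So $D\to\pi(D)$ is a contraction.
The divisor $-(K_D+\Delta_D)\equiv-\eta D|_D$ is nef over $\pi(D)$.
It is also relatively big, since the ample model of $-D$ does not contract $D$.
Theorem~\ref{thm:BS} gives $t\in\mm_x$ such that $(D,\Delta_D+\delta\dv t)$ is klt, with $\delta$ depending only on $n$, $I$, and $\epsilon$.
By inversion of adjunction, $(Y,D+\Delta_Y+\delta\dv t)$ is plt near $D\supset\pi^{-1}(x)$.
Thus, $(X,\Delta+\delta\dv t)$ is lc at $x$.
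\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
In this proof, ``bounded'' means bounded in terms of $n$, $I$, and $\epsilon$.
Let $t\in\mm_x$ be general.
Then $T:=\dv t$ is reduced and has no component in common with $\Delta$.
By Lemma~\ref{lem:function}, the pair $(X,\Delta+2\delta T)$ is lc for a fixed rational $\delta>0$.
Put $\Theta:=\Delta+\delta T$, and let $(\tilde X,\tilde\Theta)$ be its crepant pull-back.
Note that $A_{X,\Theta}\geq\frac12A_{X,\Delta}$.

Let $\tilde S$ be the Koll\'ar component of $(\tilde X,\tilde\Theta)$ given by Theorem~\ref{thm:volume}.
Its quotient $S=\tilde S/G$ is a Koll\'ar component of $(X,\Theta)$, and hence of $(X,\Delta)$.
By Lemma~\ref{lem:comp}, it is an lc place of an $N$-complement $B\geq\Theta$, where $N$ is bounded and divisible by $I$.
Put $c:=1/\rho_T(S)\geq2\delta$.

\medskip
\textit{Step 1:} We show that $|G|$ is bounded if $\rho_T$ takes the same value at two lc places of $B$.
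\medskip

By Lemma~\ref{lem:linear}, we have $\rho_T=1/c$ at all lc places, and $c=\lct(X,\Delta;T)$.
A component of $\Delta$ with coefficient greater than $1-1/N$ would be an lc place with $\rho_T=0$.
So the coefficients of $\Delta$ lie in a fixed finite set.

We claim that $c$ lies in a fixed finite set.
Otherwise, by~\cite[Theorems 1.1 and 1.11]{HMX14}, there is a sequence of examples in which $c$ strictly decreases to a rational number $c_0>0$.
By Lemma~\ref{lem:comp}, there is a complement $B'\geq\Delta+c_0T$ which has $S$ and another lc place of $B$ as lc places.
Its index is fixed along the sequence.
The effective divisor $T^+:=B'-\Delta-c_0T$ has a fixed denominator, and $\rho_{T^+}=1-c_0/c$ at both places.
So $T^+$ passes through $x$, and Lemma~\ref{lem:linear} shows that
\[
\Bigl(X,\Delta+\frac{c}{c-c_0}T^+\Bigr)
\]
is lc.
This is absurd once $c$ is close to $c_0$, and the claim follows.

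By Lemma~\ref{lem:comp}, the pair $(X,\Delta+cT)$ has a complement of bounded index.
As $x$ is an lc center of this pair, the complement is $\Delta+cT$ itself.
Since $T$ is Cartier, $\ind(X,\Delta;x)$ is bounded, and so is $|G|$.
From now on, we assume that $\rho_T$ is injective on the lc places of $B$.

\medskip
\textit{Step 2:} We construct a fibration on a model of $S$ whose fibers have dimension at most one.
\medskip

Let $\mu\colon(Y,B_Y)\to X$ be a $\qq$-factorial dlt modification that factors through the plt blow-up.
Let $S'$ be a small $\qq$-factorialization of the strict transform of $S$, with the morphism $g\colon S'\to S$.
Adjunction gives a plt pair $(S',B_{S'})$ with $N(K_{S'}+B_{S'})\sim0$.
The divisor $\lfloor B_{S'}\rfloor$ has at most two components $D_j$, and $D_j$ is cut out by a component $E_j\neq S$ of $\lfloor B_Y\rfloor$.

Delete the components of $\lfloor B_Y\rfloor$ from $\mu^*(B-\Delta)$ and from $\mu^*T$, and restrict what remains to $S'$.
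We obtain effective divisors $P$ and $T'$ with $P\geq\delta T'$.
By Remark~\ref{rem:codim2}, a bounded multiple of $P$ is integral.
The divisor $\mu^*(B-\Delta-cT)$ does not contain $S$, and its restriction is
\begin{equation}\label{eq:relation}
P-cT'+\sum_j\beta_jD_j\sim_\qq0,
\qquad \beta_j:=A_{X,\Delta}(E_j)-c\ord_{E_j}T.
\end{equation}
By injectivity, all $\beta_j$ are nonzero.

Let $R$ be the restriction to $S$ of the strict transform of $B-\Delta$ on the plt blow-up.
It is ample, and $g^*R=P+\sum_j\eta_jD_j$ with $\eta_j\geq0$.
For small $\lambda>0$, the pair $(S',B_{S'}-\lambda g^*R)$ is klt and weak log Fano.
So $S'$ is of Fano type.
Run a $P$-MMP $S'\dashrightarrow S''$, and let $f\colon S''\to V$ be the contraction defined by the push-forward $P''$.
Only components of $P$ are contracted.
Hence, $(S'',B_{S''})$ is plt, the $D_j$ remain disjoint divisors, and $S''$ is $\frac1N$-lc.

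Suppose that the general fiber $F$ of $f$ has positive dimension.
Then $P''$ and the transform of $T'$ miss $F$, so $\sum\eta_jD_j|_F$ is big.
By~\eqref{eq:relation}, we have $\sum\beta_jD_j|_F\equiv0$.
So there are two components, and $D_1|_F$ and $D_2|_F$ are big, numerically proportional, and disjoint.
This is only possible if $F$ is a curve.
Then $F\simeq\pp^1$, and $D_1\to V$ is birational.

\medskip
\textit{Step 3:} We find $n$ algebraically independent elements of bounded degree in $\gr_{\tilde S}\oo_{\tilde X}$.
\medskip

We use~\cite[Theorem 1.1]{Bir23}: if $Q$ is a nef and big integral divisor on a projective $\epsilon'$-lc variety and $Q-K$ is pseudo-effective, then $|mQ|$ is birational for all $m$ beyond a bound that depends only on $\epsilon'$ and the dimension.
If $\dim V=n-1$, apply this to a bounded multiple of $P''$.
If $\dim V=n-2$, apply it to a bounded multiple of $P''|_{D_1}$, on a small $\qq$-factorialization of $D_1$.
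This variety is $\frac1N$-lc, and the denominators are bounded by Remark~\ref{rem:codim2}.
The resulting sections come from $S''$, because $P''$ is pulled back from $V$ and $D_1\to V$ is birational.
In both cases, we obtain a bounded integer $m$ and a transcendence basis $\varphi_1,\dots,\varphi_{\dim V}$ of $\cc(V)$ with
\[
\dv_S\varphi_j+mNR\geq0.
\]

Dividing $\sigma^{N/I}$ by a generator of $N(K_X+B)$, we get a function $h$ on $\tilde X$.
Its character is $\chi^{N/I}$, and its divisor is the pull-back of $N(B-\Delta)$.
The initial form $\bar h$ vanishes along the pull-back of $NR$.
Hence, $\bar h^m$ and the $\varphi_j\bar h^m$ belong to $\gr_{\tilde S}\oo_{\tilde X}$.
They are algebraically independent, of degree at most $2mN$.

If $\dim V=n-2$, we add the initial form $\bar t$, whose degree is at most $1/\delta$.
A suitable ratio of powers of $\bar h$ and $\bar t$ is a function on $S'$ whose divisor is a positive multiple of~\eqref{eq:relation}.
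This function is nonconstant on $F$, so $\bar t$ is independent of the previous elements.
In both cases, we have algebraically independent homogeneous elements $f_1,\dots,f_n$ of bounded degree.
Their characters are bounded powers of $\chi$.

\medskip
\textit{Step 4:} We conclude the proof.
\medskip

Counting the monomials in the $f_j$ gives $\nvol(\tilde S)\geq1/\prod_j\deg f_j$.
Since
\[
\nvol(\tilde X,\tilde\Delta;\tilde x)\geq\nvol(\tilde X,\tilde\Theta;\tilde x)\geq\tfrac12\nvol(\tilde S),
\]
we obtain (1).

Now Theorem~\ref{thm:volume} shows that $\gr_{\tilde S}\oo_{\tilde X}$ is generated by semi-invariants of bounded degree.
Moreover, its part of degree at most $k$ has dimension $O(k^n)$, with a bounded constant.
Let $y$ be one of the generators.
There are $(k+1)^{n+1}$ monomials in $y,f_1,\dots,f_n$ with exponents at most $k$.
So, for some bounded $k$, there is a linear relation among those of one character.
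It involves two different powers of $y$, because the $f_j$ are independent.
Thus, a bounded positive power of the character of $y$ is a bounded power of $\chi$.
The lifts of the generators span $\mm_{\tilde x}/\mm_{\tilde x}^2$, and (2) follows.
\end{proof}

\section{Minimal log discrepancies of regularity one}

We now prove the main theorem and its corollaries.
The first two steps establish the formula with $\beta\neq0$.
The remaining steps determine the sign of $\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Put $a:=\mld(X,\Delta;x)$ and $r:=|G|$.
We have $\epsilon\leq a\leq n$ and $Ira\in\zz$.
If $r$ is bounded, then $a$ and the index take finitely many values, and these cases are covered by enlarging $\mathcal F$.
So we assume that $r$ is large.
Below, $C$ denotes various constants depending only on $n$, $I$, and $\epsilon$.
A quantity is \emph{high} if it tends to infinity with $r$, uniformly in the singularity.
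It suffices to show that $a=\alpha+\beta/r$, where $\alpha$ has bounded denominator and $\beta$ lies in a fixed finite set of positive rational numbers.

\medskip
\textit{Step 1:} We approximate $G$ by a one-parameter group.
\medskip

By Theorem~\ref{thm:cover}, the local volume of $(\tilde X,\tilde\Delta)$ is at least a fixed $\nu>0$.
Choose an adapted presentation $\mathbf P$, as in the proof of Lemma~\ref{lem:stable}, with $G$-semi-invariant coordinates $x_1,\dots,x_M$, bases, and entries.
The number $M$ and the ranks are bounded.
Each $x_j$ has bounded $\mm_{\tilde x}$-adic order, so its character is a product of boundedly many characters of $\mm_{\tilde x}/\mm_{\tilde x}^2$.
By Theorem~\ref{thm:cover}, there are a bounded $p\geq1$ and a bounded $\xi\in\zz^M$ such that $x_j^p$ has character $\chi^{\xi_j}$.
Let $\Lambda:=\{\theta\in\qq^M\mid e(\theta)\in G\}$.
Then
\begin{equation}\label{eq:lattice}
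\xi/r\in\Lambda\subset\tfrac1p\zz^M+\qq\xi,
\qquad \chi(e(\xi/r))=e(p/r).
\end{equation}

We say that a semi-invariant has \emph{weight} $u\in\zz^M$ if its character is that of $x^u$.
The map $\psi$ and each column of each $\phi_k$ contain a monomial of bounded degree.
So we can assign bounded weights to the basis vectors, and then to $\sigma$.
They determine bounded weights $u(f)$ for the entries $f$ of $\mathbf P$, with respect to which~\eqref{eq:system} is homogeneous.
They also determine bounded weights for the $J$-minors and the $g_J$, with $u(g_J)=I\,u(dx_J)-u(\sigma)$.
In what follows, $f$ denotes an entry, a $J$-minor, or one of the $g_J$.

By~\eqref{eq:lattice}, we have $\langle u(\sigma),\xi\rangle\equiv p\bmod r$.
Both sides are bounded, so they are equal.
Put $\ell:=\langle u(\sigma),\xi\rangle/I=p/I>0$.
Since $e(\xi/r)\in G$, we can write $f=\sum_{k\in\zz}f_k$, where $f_k$ collects the monomials $x^v$ with $\langle v-u(f),\xi\rangle=kr$.
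For $k\neq0$, we have
\begin{equation}\label{eq:deep}
f_k\in(x_i\mid k\xi_i>0)^{\lceil|k|r/C\rceil}.
\end{equation}
For $\lambda\in\qq$, we write $z^{\lambda\xi}\gamma:=(z^{\lambda\xi_j}\gamma_j)_j$.

\medskip
\textit{Step 2:} We prove the formula up to the sign of $\beta$.
\medskip

By Lemma~\ref{lem:arcs}, there is an arc $\gamma$ on $\tilde X$, centered at $\tilde x$, with $a(\gamma)=a$.
It is twisted by $e(\theta)$ for some $\theta\in\Lambda\cap(0,1]^M$, and $\ord_z\gamma_i\geq\theta_i$ for all $i$.
By Lemma~\ref{lem:stable}, we can fix $J$ such that $g_J$ and some $J$-minor have bounded order along $\gamma$.
Let $\theta_j=m/r$ be the smallest entry of $\theta$.

We claim that the positive integer $m$ is bounded.
Suppose that $m$ is large, and consider $\gamma':=z^{-\xi/r}\gamma$.
Its entries have positive order, and it is twisted by an element of $G$.
By~\eqref{eq:deep}, the series
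\[
z^{\langle u(f),\xi\rangle/r}f(\gamma')-f(\gamma)=\sum_{k\neq0}(z^{-k}-1)f_k(\gamma)
\]
has order at least $m/C-1$.
So Lemma~\ref{lem:hensel} corrects $\gamma'$ to a twisted arc on $\tilde X$ centered at $\tilde x$.
By~\eqref{eq:a}, the value of $a(\cdot)$ on this arc is $a-\ell/r$.
This contradicts the minimality of $a$, and proves the claim.

By~\eqref{eq:lattice}, we have $\xi_j\neq0$.
Put
\[
\theta^\circ:=\theta-\frac{m}{r\xi_j}\xi,\qquad
\beta:=\frac{m\ell}{\xi_j},\qquad
\alpha:=a-\frac{\beta}{r},\qquad
q:=p|\xi_j|.
\]
Since $\theta^\circ_j=0$, it follows from~\eqref{eq:lattice} that $q\theta^\circ\in\zz^M$.
As $r$ is large, the entries of $\theta^\circ$ are nonnegative.
The twist of $\gamma$ gives $Ia\equiv\langle u(\sigma),\theta\rangle\bmod\zz$.
Hence $I\alpha\equiv\langle u(\sigma),\theta^\circ\rangle\bmod\zz$, and $Iq\alpha\in\zz$.

It remains to show that $\xi_j>0$.
Suppose that $\xi_j<0$.
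Put $\kappa:=m/|\xi_j|$, so that $\theta^\circ=\theta+\kappa\xi/r$.
Then $\gamma^\circ:=z^{\kappa\xi/r}\gamma$ lies in $L[[z^{1/q}]]^M$ and is twisted by $g:=e(\theta^\circ)$.
Let $\mathfrak n:=(x_i\mid\xi_i\geq0)$.
If $\xi_i\geq0$, then $\theta_i^\circ\geq\theta_i>0$, so $\mathfrak n$ has order at least $1/q$ along $\gamma^\circ$.
Let $Z\subset\cc^M$ be the closure of the center of $\gamma^\circ$, and let $d:=\dim Z$.
The variety $Z$ lies in $V(\mathfrak n)$, and $g$ fixes it pointwise.

\medskip
\textit{Step 3:} We construct an approximation $W$ of $\tilde X$ on which $\xi$ acts.
\medskip

Let $H$ be the group generated by $G$ and $\xi(\cc^*)$.
It contains $g$, and by~\eqref{eq:lattice} there are only finitely many possibilities for it.
The parts $f_0$ of the entries of $\mathbf P$ are $H$-semi-invariant, and they agree with $\mathbf P$ to high order.
By Lemma~\ref{lem:artin}, there is an $H$-semi-invariant system $\mathbf Q$ with the same weights that agrees with $\mathbf P$ modulo a high power of $\mm$.
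By Lemma~\ref{lem:stable}, it presents a klt germ $(W,\Gamma)$ of local volume at least $\nu$.

The system $\mathbf Q$ is defined on an $H$-invariant \'etale neighborhood of $V(\mathfrak n)$.
Every point of $V(\mathfrak n)$ has the origin in the closure of its orbit.
So at every point of $W\cap V(\mathfrak n)$, the system $\mathbf Q$ presents a klt germ of local volume at least $\nu$.

Each $f_k$ is a power series in the variables of $\mathfrak n$ whose coefficients are polynomials in the other variables.
Hence, it can be expanded at any point of $V(\mathfrak n)$.
A monomial of high degree and bounded $\xi$-weight lies in a high power of $\mathfrak n$.
Therefore, the entries of $\mathbf Q$ agree with the corresponding $f_0$ modulo a high power of $\mathfrak n$.

\medskip
\textit{Step 4:} At a general point $w\in Z$, we construct a plt deformation carrying an arc of value $\alpha+d$.
\medskip

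Introduce a variable $\tau$, and set
\[
f^\dagger(x,\tau):=\sum_{k\leq0}\tau^{-q\kappa k}f_k(x).
\]
Let $\mu_q$ act on $(x,\tau)$ through the generator $(g,e(1/q))$.
Then $f^\dagger$ is semi-invariant, with eigenvalue $e(\langle u(f),\theta^\circ\rangle)$.
By~\eqref{eq:deep}, the omitted parts $f_k$ with $k>0$ lie in a high power of $\mathfrak n$.
Modulo that power, the operation $f\mapsto f^\dagger$ commutes with products and with derivatives in $x$.
Hence, the entries $f^\dagger$ solve~\eqref{eq:system} modulo a high power of $\mathfrak n$, and their $J$-minors and $g_J$ are congruent to the transforms of those of $\mathbf P$.
Moreover, the series
\[
z^{\kappa\langle u(f),\xi\rangle/r}f(\gamma)-f^\dagger(\gamma^\circ,z^{1/q})=\sum_{k>0}z^{-\kappa k}f_k(\gamma^\circ)
\]
has high order.
So along $(\gamma^\circ,z^{1/q})$, the entries of $\phi_1^\dagger$ have high order, while $g_J^\dagger$ and some $J$-minor have bounded order.
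Furthermore,
\begin{equation}\label{eq:alpha}
\ord_z(\gamma^\circ)^*dx_J-\tfrac1I\ord_zg_J^\dagger(\gamma^\circ,z^{1/q})=a+\kappa\ell/r=\alpha.
\end{equation}
In particular, $Z\subset W$.

Next, we specialize the center to $w$.
Truncate $\gamma^\circ$ at a high order.
Its coefficients are then regular functions on a smooth model $U$ of $L$, and its center defines a dominant morphism $U\to Z$.
Let $U_w$ be a component of the fiber over $w$, with complete local ring $\cc(U_w)[[y_1,\dots,y_d]]$.
Substitute $y_i=\lambda_iz$, where the $\lambda_i$ are indeterminates.
The center becomes $w$, and the twist is unchanged.
As $w$ is general, the bounded orders of functions stay the same, and the high orders stay high.
The order of $dx_J$ increases by $d$, so the left side of~\eqref{eq:alpha} becomes $\alpha+d$.
Finally, replace $z^{1/q}$ with $\lambda_0z^{1/q}$ for one more indeterminate $\lambda_0$.
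Then $dx_J\wedge d\tau/\tau$ has the order that $dx_J$ had before.

Apply Lemma~\ref{lem:artin} to the entries $f^\dagger$, with the group $\mu_q$ and the coordinates $(x-w,\tau)$.
The constants of that lemma do not depend on $w$.
We get a semi-invariant system that agrees with the $f^\dagger$ to high order at $(w,0)$.
Its restriction to $\tau=0$ agrees with $\mathbf Q$ to high order at $w$.
By Step 3 and Lemma~\ref{lem:stable}, this restriction presents a klt germ $(W',\Gamma')$ of local volume at least $\nu$.
By Remark~\ref{rem:family}, we obtain a plt pair $(\mathcal W,\Gamma_{\mathcal W}+W')$ with an action of $\mu_q$.
Lemma~\ref{lem:hensel} turns our approximate solution into a twisted arc on $\mathcal W$ centered at $(w,0)$.
Its value of $a(\cdot)$ for this plt pair is $\alpha+d$.

\medskip
\textit{Step 5:} We produce a twisted arc $\gamma^*$ on $W$, centered at the generic point of $Z$, with $a(\gamma^*)\leq\alpha$.
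\medskip

The crepant quotient of $(\mathcal W,\Gamma_{\mathcal W}+W')$ by $\mu_q$ is a plt pair.
By Step 4 and Lemma~\ref{lem:arcs}, its minimal log discrepancy at the image of $(w,0)$ is at most $\alpha+d$.
Adjunction to its reduced boundary gives the crepant quotient of $(W',\Gamma')$ by $\langle g\rangle$.
By Theorem~\ref{thm:PIA}, the latter also has minimal log discrepancy at most $\alpha+d$ at the image of $w$.
So there is an arc on $W'$, centered at $w$ and twisted by a power of $g$, with $a(\cdot)\leq\alpha+d$.
The coordinates $x-w$ have order at least $1/q$ along it.
By Corollary~\ref{cor:transfer}, there is such an arc on $W$ as well.
This holds for general $w\in Z$.
Hence, Lemma~\ref{lem:arcs}(3) gives the required arc $\gamma^*$, twisted by $e(l\theta^\circ)$ for some integer $l$.

\medskip
\textit{Step 6:} We move $\gamma^*$ along $-\xi$ and return to $\tilde X$.
\medskip

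Put $\lambda_*:=1/(4q\max_i|\xi_i|)$.
Since $r$ is large, we can choose $\lambda\in[\lambda_*,2\lambda_*]$ with $r\lambda\equiv l\kappa\bmod\zz$.
Then $l\theta^\circ-\lambda\xi\in l\theta+\zz\,\xi/r\subset\Lambda$.
Because $\xi$ acts on $W$, the series $z^{-\lambda\xi}\gamma^*$ is an arc on $W$.
It is twisted by an element of $G$, and
\[
a(z^{-\lambda\xi}\gamma^*)=a(\gamma^*)-\lambda\ell\leq\alpha-\lambda_*\ell.
\]
All its coordinates have order at least $\lambda_*$.
This is clear when $\xi_i<0$.
When $\xi_i\geq0$, the coordinate $x_i$ vanishes on $Z$, so its order is at least $1/q-1/(2q)$.

Corollary~\ref{cor:transfer}, applied to $\mathbf Q$ and $\mathbf P$ at the origin, gives an arc on $\tilde X$ with the same center, twist, and value.
By Lemma~\ref{lem:arcs},
\[
a\leq\alpha-\lambda_*\ell=a+\ell\Bigl(\frac{\kappa}{r}-\lambda_*\Bigr).
\]
This is false for large $r$.
Hence $\xi_j>0$, so $\beta>0$, and the proof is complete.
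\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:acc}]
An increasing sequence in $\mathcal M(n,I)$ is bounded below by its first term $\epsilon$.
By Theorem~\ref{thm:formula}, it lies in a finite union of sets $\{\alpha+\beta/k\mid k\in\zz_{\geq1}\}$ with $\beta>0$.
Each of these sets satisfies the ascending chain condition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
Apply Theorem~\ref{thm:formula} with $\epsilon=a$.
The index equals $\beta/(a-\alpha)$ for some $\alpha,\beta\in\mathcal F(n,I,a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:accum}]
By Theorem~\ref{thm:formula}, every accumulation point greater than $\epsilon$ belongs to $\mathcal F(n,I,\epsilon)$.
\end{proof}

\end{document}
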